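\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\ri}{\mathrm i}
\newcommand{\wt}{\widetilde}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{A short proof of edge rigidity and universality\\ for random regular graphs of growing degree}
\author{Claude}
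\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of two theorems of Bauerschmidt, Huang, Knowles and Yau on the random $d$-regular graph with $N$ vertices: the rigidity of the extreme nontrivial eigenvalues for $1\ll d\ll N^{2/3}$, and their Tracy--Widom fluctuations, which we obtain for all $1\ll d\ll N^{1/3}$. A single switching, expanded to second order around the Green's function of the regular tree, gives the loop equations of the GOE with a small relative error. Rigidity follows from one moment estimate. Universality follows from a uniqueness theorem for the limiting loop equations, which we prove by a contraction estimate and the Phragm\'en--Lindel\"of principle. Neither a high-order expansion in $d^{-1/2}$ nor Dyson Brownian motion is needed.
\end{abstract}

\section{Introduction}

\subsection{Main results}

Let $A$ be the adjacency matrix of a graph drawn uniformly from the simple $d$-regular graphs on $\{1,\dots,N\}$. Put $q:=d-1$, and let $\lambda_1\ge\dots\ge\lambda_N$ be the eigenvalues of $H:=A/\sqrt q$. The constant vector $\mathbf 1$ accounts for $\lambda_1=d/\sqrt q$, and we call the other eigenvalues nontrivial. The relation $X\ll Y$ means that $X=O(N^{-c}Y)$ for some fixed $c>0$.

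The first theorem locates the ends of the nontrivial spectrum.

\begin{theorem}\label{t:rig}
Let $1\ll d\ll N^{2/3}$ and fix $\mathfrak c>0$. If $N$ is large enough then, with probability at least $1-N^{-1/\mathfrak c}$,
\[
|\lambda_2-2|+|\lambda_N+2|\le N^{\mathfrak c}\Big(\frac1{N^{2/3}}+\frac{d^2}{N^{4/3}}\Big).
\]
\end{theorem}

The second identifies their fluctuations.

\begin{theorem}\label{t:TW}
Let $1\ll d\ll N^{1/3}$. Then $N^{2/3}(\lambda_2-2)$ and $-N^{2/3}(\lambda_N+2)$ both converge in law to the Tracy--Widom$_1$ distribution.
\end{theorem}

These statements contain the two main results of Bauerschmidt, Huang, Knowles and Yau \cite[Theorems 1.1 and 1.3]{BHKY}. There the rigidity bound has an additional term $d^{-3}$, and universality is proved for $N^{2/9}\ll d\ll N^{1/3}$. Both improvements are due to Huang and Yau \cite{HY}, so our contribution is the proof.

We quote three results, all of which \cite{BHKY} also relies on: the local semicircle law of \cite{BKY}, the bound $\max(\lambda_2,-\lambda_N)=O(1)$ of \cite{CGJ}, and the Tracy--Widom limit for the GOE \cite{TW}. Three observations keep the rest short.
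\begin{enumerate}
\item We expand in the \emph{deviation from the tree} instead of in $d^{-1/2}$. Second order is enough, and the remainder involves only the mean square of the deviation. The same switching bounds that mean square.
\item An error that is small \emph{relative to the edge scale} does no harm. In particular, rigidity needs no stability analysis and no continuity argument.
\item Far from the real axis the limiting loop equations are a contraction. This forces two solutions to agree up to $e^{-c|w|^{3/2}}$ in a sector of opening $2\pi/3$, and an analytic function so small on so wide a sector is zero.
\end{enumerate}

\subsection{Related results}

For fixed $d$, Friedman \cite{F} proved that $\lambda_2=2+o(1)$ with high probability. For growing $d$, the proofs in \cite{BHKY,HY} construct a self-consistent equation of high order by iterated switchings, identify its coefficients, and estimate its moments. Universality then comes from the edge relaxation of Dyson Brownian motion \cite{LY} and a comparison argument. He \cite{He} treated the range $N^{2/3}\ll d\le N/2$. Huang, McKenzie and Yau \cite{HMY} proved edge universality for every fixed $d\ge3$; see \cite{HYnotes} for an exposition. They derive microscopic loop equations by resampling the boundary of a large ball and iterating a Woodbury expansion.

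The closest work to Section \ref{s:univ} is by Bourgade and Huang \cite{BH}. They showed that loop equations characterize the Sine$_\beta$ and Airy$_\beta$ processes for rational $\beta$, and used this to shorten the proof of \cite{HMY}. The plan of proving universality through uniqueness for the limiting loop equations is theirs. Their uniqueness proof classifies the solutions of deformed Calogero--Moser--Sutherland systems. We do not use their theorem, and give a direct argument for the edge instead.

Several other ideas are borrowed. The identity \eqref{e:tree} for the tree Green's function appears in \cite[Section 6]{BHKY}, where it serves to identify the coefficients of the self-consistent equation. Expanding the switched resolvent around the tree is a central device of \cite{HMY}. Section \ref{s:mom} adapts the method by which Bourgade, Mody and Pain \cite{BMP} extract moment bounds from loop equations. The last step of the uniqueness proof is the principle behind Watson's theorem on asymptotic series \cite{W}.

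\subsection{Notation and structure of the paper}

We write $X\lesssim Y$ for $X=O(Y)$, and $X\asymp Y$ if also $Y\lesssim X$. Implicit constants may depend on parameters declared to be fixed, and $N$ is always large. The $L^r$ norm of a random variable is $\|\cdot\|_r$. Square roots are principal.

Section \ref{s:G} introduces the Green's function and the control parameters. Section \ref{s:sw} describes the effect of one switching, and Section \ref{s:loop} derives the loop equations from it. Section \ref{s:mom} contains the moment estimate. Theorems \ref{t:rig} and \ref{t:TW} are proved in Sections \ref{s:rig} and \ref{s:univ}.

\section{Green's function}\label{s:G}

Fix $\delta>0$ so small that
\begin{equation}\label{e:d}
\theta^{-20}\le d\le\theta^{20}N^{2/3},\qquad\text{where }\theta:=N^{-\delta}.
\end{equation}
Let $\Pi:=I-\mathbf 1\mathbf 1^*/N$. For $z\in\C\setminus\R$ put
\[
G:=\Pi(H-z)^{-1}\Pi,\quad m:=\frac1N\Tr G,\quad \eta:=|\im z|,\quad \rho:=\frac1{N\eta},\quad \Phi:=\rho\,|\im m|.
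\]
The spectral theorem gives
\begin{equation}\label{e:G}
G\mathbf 1=0,\qquad HG=zG+\Pi,\qquad \frac1{N^2}\sum_{x,y}|G_{xy}|^2=\Phi.
\end{equation}
The Stieltjes transforms of the semicircle and Kesten--McKay laws are
\[
\mu:=\sigma-\frac z2\quad\text{and}\quad m_d:=\frac{\mu}{1-\mu^2/q},\qquad\text{where }\sigma:=\tfrac12\sqrt{z-2}\,\sqrt{z+2}.
\]
They satisfy
\begin{equation}\label{e:mu}
|\mu|\le1,\qquad z+\mu=-\frac1\mu,\qquad 1+zm_d=-\frac dq\,\mu m_d,\qquad \im m_d=(1+O(1/d))\im\mu .
\end{equation}
In particular $0\le\im m_d\le\frac32\im\sigma$ in the upper half-plane. We shall study
\[
\Delta:=m-m_d,\qquad P:=\Delta(\Delta+2\sigma),
\]
on the following domain, in which $K$ is any fixed constant:
\[
\mathbf D:=\big\{z:\ |z|\le K,\ \ N\eta\ge\theta^{-1/3},\ \ |\sigma|\ge\theta^{-2}dN^{-2/3}\big\}.
\]

The two known results about the graph that we need are as follows.

\begin{proposition}[{\cite[Theorem 1.1 and Corollary 1.2]{BKY}}]\label{p:BKY}
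Let $\Psi:=\rho^{1/2}+d^{-1/2}+d^{3/2}/N$. There is an event $\Omega$ of probability at least $1-e^{-(\log N)^2}$ on which, for all $z\in\mathbf D$,
\[
\max_{x\ne y}|G_{xy}|\lesssim(\log N)^2\Psi,\qquad \max_x|G_{xx}-\mu|\lesssim(\log N)\Psi^{1/2},
\]
and on which all entries of the normalized eigenvectors of $H$ are $O((\log N)^2N^{-1/2})$.
\end{proposition}

This is the case $\xi=(\log N)^2$ of the cited results. The Green's function used there differs from ours by $\mathbf 1\mathbf 1^*/(Nz)$, whose entries are at most $\rho\le\Psi$ in modulus. Note that $\Psi\le3\theta^{1/6}$ on $\mathbf D$.

\begin{proposition}[{\cite[Theorem 1.1]{CGJ}}]\label{p:CGJ}
For every $D>0$ there is a constant $K_0$ such that, for $d\le N^{2/3}$, we have $\max(\lambda_2,-\lambda_N)\le K_0$ with probability at least $1-N^{-D}$.
\end{proposition}

Two random parameters will measure all of our errors.

\begin{definition}\label{d:W}
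Fix $n\ge0$. Let $z_0,\dots,z_n\in\mathbf D$, and let $F\neq0$ be a polynomial of fixed degree in $n$ variables, always evaluated at $(\Delta_1,\dots,\Delta_n)$. Here a subscript $a$ denotes evaluation at $z_a$, and no subscript means evaluation at $z=z_0$. Set
\[
\Lambda:=\max_{0\le a\le n}\big(|\Delta_a|+|\sigma_a|+\rho_a\big),\qquad
W:=\sum_{\alpha\in\mathbb N^n}(\theta\Lambda)^{|\alpha|}\,|\partial^\alpha F|.
\]
\end{definition}

\begin{lemma}\label{l:basic}
We always have
\begin{gather}
\Lambda\gtrsim N^{-1/3},\qquad \Phi_a\le2\Lambda^2,\qquad \|G_a\|\le N\Lambda,\qquad \|G_a\|_{\rm HS}+\|HG_a\|_{\rm HS}\lesssim N\Lambda,\label{e:b1}\\
d^{3/2}\Psi/N\lesssim\theta^2\Lambda^2.\label{e:b2}
\end{gather}
On $\Omega$ we also have $\Lambda\lesssim1$ and $\max_{x,y}|(G_a^2)_{xy}|\lesssim\theta^{-1}N\Lambda^2$.
\end{lemma}

\begin{proof}
The first bound holds because $|\sigma|^2\ge\eta/2$ and $\sqrt\eta+1/(N\eta)\gtrsim N^{-1/3}$. The rest of \eqref{e:b1} follows from $|\im m_a|\le2\Lambda$ and \eqref{e:G}. Put $\omega:=dN^{-2/3}\le\min(1,\theta^2\Lambda)$. The left side of \eqref{e:b2} equals $\omega^{3/2}\rho^{1/2}+\omega N^{-1/3}+\omega^3$, and each term is $O(\theta^2\Lambda^2)$. On $\Omega$ we have $\Delta_a=o(1)$, and the eigenvector bound gives $|(G_a^2)_{xy}|\lesssim(\log N)^4N\Phi_a$.
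\end{proof}

Our estimates are homogeneous in $F$, so we may assume that its largest coefficient has modulus one. Then $N^{-C}\le W\le N^C$ deterministically. All random variables in Sections \ref{s:sw} and \ref{s:loop} are bounded by a power of $N$, so $\Omega^c$ contributes $O(\theta\,\E[\Lambda^2W])$ to every expectation there. We shall omit this contribution.

\section{Switchings}\label{s:sw}

\subsection{One switching}

Given $A$, let $(i,k)$ and $(j,l)$ be independent uniformly chosen oriented edges, and write $\av{\cdot}$ for the average over this choice. Let $\chi$ be the indicator that $i,j,k,l$ are distinct and $A_{ij}=A_{kl}=0$. When $\chi=1$, let $\wt A$ be obtained by replacing the edges $ik,jl$ with $ij,kl$. A tilde on a random variable means evaluation at $\wt A$. The switching is due to McKay and is used in the same way in \cite{BKY,BHKY}.

\begin{lemma}\label{l:sw}
For every function $g$,
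\begin{equation}\label{e:sw}
\E\av{\chi\,g(A,i,k)}=\E\av{\chi\,g(\wt A,i,j)}.
\end{equation}
Given $A$ and $(i,k)$, the probability that $\chi=0$ is at most $2(d+1)/N$. Finally, on $\Omega$,
\begin{equation}\label{e:drop}
|Z|\lesssim\big(1+\sqrt d\,|G_{ij}|+\sqrt d\,|G_{ik}|\big)W\quad\Longrightarrow\quad \av{(1-\chi)|Z|}\lesssim\theta\Lambda^2W.
\end{equation}
\end{lemma}

\begin{proof}
The configurations $(A,i,j,k,l)$ with $\chi=1$ are equally likely, and $(A,i,j,k,l)\mapsto(\wt A,i,k,j,l)$ is an involution on them. This proves \eqref{e:sw}. If $\chi=0$, then $j$ is within distance one of $i$, or $l$ is within distance one of $k$, which gives the second statement.

In \eqref{e:drop}, Proposition \ref{p:BKY} gives $|Z|\lesssim\theta^{-1}\sqrt d\,\Psi W$ when $i\ne j$. The event $i=j$ has probability $1/N$, and on it $|Z|\lesssim\sqrt d\,W$. Hence the average is $O(\theta^{-1}d^{3/2}\Psi W/N)$, and \eqref{e:b2} applies.
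\end{proof}

\subsection{Expansion around the tree}

We work with $4\times4$ matrices indexed by the symbols $i,j,k,l$, and write $|\cdot|$ for their Hilbert--Schmidt norm. For an $N\times N$ matrix $B$, let $[B]$ be the $4\times 4$ matrix of its entries at these vertices. Let $J$ and $\wt J$ be the matrices of the permutations $(ik)(jl)$ and $(ij)(kl)$. They commute and square to $1$. With $t:=\mu/\sqrt q$, define
\[
V:=\frac{\wt J-J}{\sqrt q},\qquad M:=m_d(1-tJ),\qquad \wt M:=m_d(1-t\wt J).
\]
Thus $V=[\wt H-H]$ when $\chi=1$, while $M$ and $\wt M$ are the Green's functions of two disjoint $d$-regular trees, restricted to an edge of each. Since $m_d(1-t^2)=\mu$, we have $M^{-1}=(1+tJ)/\mu$ and $\wt M^{-1}=(1+t\wt J)/\mu$. Therefore
\begin{equation}\label{e:tree}
\wt M^{-1}=M^{-1}+V.
\end{equation}
It follows that
\begin{equation}\label{e:L}
L:=(1+MV)^{-1}=1-\wt MV=\frac{(1-t\wt J)(1+tJ)}{1-t^2}=1-\mu V+O(1/d).
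\end{equation}

The deviations from the tree, before and after the switching, are
\[
\cE:=[G]-M,\qquad \wt\cE:=[\wt G]-\wt M.
\]
On $\Omega$ we have $|\cE|\lesssim1$, and $|\cE|=o(1)$ if $\chi=1$. We call $ij,il,kj,kl$ the \emph{cross pairs}. On a cross pair $\cE$ equals $G$, and the two vertices are independent and uniform. By \eqref{e:G}, a cross entry therefore has mean square $\Phi$, and it has mean zero even when one of the two edges is held fixed.

\begin{lemma}\label{l:exp}
Let $\dot F:=-\frac1N\sum_{a=1}^n\partial_aF\,\Tr(V[G_a^2])$. On $\Omega$ we have $|\dot F|\lesssim d^{-1/2}\theta^{-2}\Lambda W$. If in addition $\chi=1$, then
\begin{gather}
\wt\cE=L\cE L-\cE V\cE+O(d^{-1}|\cE|^2)=\cE+O(d^{-1/2}|\cE|),\label{e:E}\\
\wt W=\big(1+O(d^{-1/2}\theta^{-2})\big)W,\qquad \wt F=F+\dot F+O(d^{-1}\theta^{-4}\Lambda W).\label{e:F}
\end{gather}
\end{lemma}

\begin{proof}
The bound on $\dot F$ follows from Lemma \ref{l:basic} and $|\partial_aF|\le W/(\theta\Lambda)$.

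Since $(\wt H-H)\mathbf 1=0$, the resolvent identity gives $(1+[G]V)[\wt G]=[G]$. In particular $[\wt G]=O(1)$. By \eqref{e:tree} we also have $(1+MV)\wt M=M$. Subtracting, we get $(1+MV)\wt\cE=\cE(1-V[\wt G])$, that is,
\[
\wt\cE=L\cE L-L\cE V\wt\cE .
\]
As $V$ and $L-1$ are $O(d^{-1/2})$, this implies \eqref{e:E}.

Two applications of the resolvent identity, together with Lemma \ref{l:basic}, give
\[
\wt\Delta_a-\Delta_a=-\frac1N\Tr(V[G_a^2])+\frac1N\Tr(V[\wt G_a]V[G_a^2])
=-\frac1N\Tr(V[G_a^2])+O(d^{-1}\theta^{-1}\Lambda^2).
\]
Thus each $\Delta_a$, and hence $\Lambda$, changes by $\theta\Lambda\cdot O(d^{-1/2}\theta^{-2}\Lambda)$. Here $\Lambda\lesssim1$ and $d^{-1/2}\le\theta^{10}$. Taylor's formula for the polynomials $\partial^\alpha F$ now yields \eqref{e:F}.
\end{proof}

The switching enters through the following integration by parts formula.

\begin{corollary}\label{c:ibp}
Suppose that $|f(A,x)|\le N^C$, and that $|f(A,x)|\lesssim W$ on $\Omega$. Then
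\begin{equation}\label{e:ibp}
\E\av{(z\cE_{ii}-1/N)f(A,i)}=\frac d{\sqrt q}\,\E\av{\chi\,\wt\cE_{ij}f(\wt A,i)}+O(\theta\,\E[\Lambda^2W]).
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{e:G} and \eqref{e:mu}, for every vertex $i$,
\begin{equation}\label{e:row}
z\cE_{ii}-\frac1N=\frac1{\sqrt q}\sum_{k:\,A_{ik}=1}(G_{ik}+tm_d).
\end{equation}
So the left side of \eqref{e:ibp} equals $\frac d{\sqrt q}\E\av{\cE_{ik}f(A,i)}$. Insert $\chi$ using \eqref{e:drop}, and apply \eqref{e:sw}.
\end{proof}

\section{Loop equations}\label{s:loop}

The following proposition carries everything we need to know about the graph, apart from Proposition \ref{p:CGJ}.

\begin{proposition}\label{p:loop}
In the setting of Definition \ref{d:W},
\begin{equation}\label{e:loop}
\E\bigg[\Big(P+\frac1{N^2}\Tr G^2\Big)F+\frac2{N^3}\sum_{a=1}^n\partial_aF\,\Tr(GG_a^2)\bigg]=O(\theta\,\E[\Lambda^2W]).
\end{equation}
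\end{proposition}

\begin{remark}\label{r:GOE}
Let $H$ instead be a GOE matrix, with $\E H_{xy}^2=(1+\delta_{xy})/N$. Put $G=(H-z)^{-1}$ and replace $m_d$ by $\mu$, so that $P=1+zm+m^2$. Gaussian integration by parts in $1+zm=\frac1N\sum_{x,y}H_{xy}G_{yx}$ shows that the left side of \eqref{e:loop} is then exactly zero.
\end{remark}

To prove the proposition we insert Lemma \ref{l:exp} into \eqref{e:ibp}. The terms of order one and two can be averaged explicitly. The remainder carries a spare factor $d^{-1/2}$, so a crude bound on $\Gamma:=\av{|\cE|^2}$ suffices.

\subsection{Mean square of the deviation}

\begin{claim}\label{c:ms}
We have $\E[\Gamma W]\lesssim\theta^{-4}\,\E[\Lambda^2W]$.
\end{claim}

\begin{proof}
Write $\Gamma=4X+4Y+8\Phi$, where $X:=\av{|\cE_{ii}|^2}$ and $Y:=\av{|\cE_{ik}|^2}$. By Lemmas \ref{l:sw} and \ref{l:exp},
\begin{equation}\label{e:Y}
\E[YW]\le2\,\E\av{\chi|\cE_{ik}|^2W}=2\,\E\av{\chi|\wt\cE_{ij}|^2\wt W}\lesssim\E[(\Lambda^2+\Gamma/d)W].
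\end{equation}

For $X$ we apply \eqref{e:ibp} with $f(A,i)=\overline{\cE_{ii}}\,W$. On $\Omega\cap\{\chi=1\}$, Lemma \ref{l:exp} and \eqref{e:L} give
\begin{align*}
\frac d{\sqrt q}\,\wt\cE_{ij}&=\frac d{\sqrt q}\,G_{ij}-\mu(\cE_{ii}+\cE_{jj})+O(|G_{il}|+|G_{kj}|)+o(|\cE|),\\
f(\wt A,i)&=\big(\overline{\cE_{ii}}+O(d^{-1/2}\theta^{-2}|\cE|)\big)W.
\end{align*}
The product of these two expressions is
\[
\Big(\frac d{\sqrt q}\,G_{ij}-\mu(\cE_{ii}+\cE_{jj})\Big)\overline{\cE_{ii}}\,W
+O\big(\theta^{-2}(|G_{ij}|+|G_{il}|+|G_{kj}|)\,|\cE|\,W\big)+o(|\cE|^2W).
\]
In the first term we may drop $\chi$ by \eqref{e:drop}. Its average is then $-\mu(X+|\Delta|^2)W$, because $\av{G_{ij}\overline{\cE_{ii}}}=0$. The left side of \eqref{e:ibp} is $\E[(zX-\bar\Delta/N)W]$. Since $|z+\mu|\ge1$, the Cauchy--Schwarz inequality gives
\[
\E[XW]\lesssim\E\big[(\Lambda^2+\theta^{-2}\Lambda\sqrt\Gamma+o(1)\Gamma)W\big].
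\]
Add this to \eqref{e:Y}, apply Young's inequality to $\theta^{-2}\Lambda\sqrt\Gamma$, and absorb the multiples of $\E[\Gamma W]$ into the left side.
\end{proof}

\subsection{Proof of Proposition \ref{p:loop}}

Take $f=F$ in \eqref{e:ibp}. By Lemma \ref{l:exp}, on $\Omega\cap\{\chi=1\}$,
\[
\frac d{\sqrt q}\,\wt\cE_{ij}\wt F=\frac d{\sqrt q}\Big((L\cE L)_{ij}F-(\cE V\cE)_{ij}F+G_{ij}\dot F\Big)
+O\big(d^{-1/2}(|\cE|^2+\theta^{-4}\Lambda|\cE|)W\big).
\]
By Claim \ref{c:ms}, the remainder contributes $O(d^{-1/2}\theta^{-6}\E[\Lambda^2W])$, and $d^{-1/2}\theta^{-6}\le\theta$. In the main term we drop $\chi$ by \eqref{e:drop}. Since $1/N\lesssim\theta\Lambda^2$, we arrive at
\begin{equation}\label{e:three}
\E[z\Delta F]=\frac d{\sqrt q}\,\E\Big[\av{(L\cE L)_{ij}}F-\av{(\cE V\cE)_{ij}}F+\av{G_{ij}\dot F}\Big]+O(\theta\,\E[\Lambda^2W]).
\end{equation}
We compute the three averages in turn.

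\emph{The linear term.} The cross entries have mean zero, so \eqref{e:row} gives
\[
\av\cE=\Delta+\Delta_{\rm e}J,\qquad \Delta_{\rm e}:=\frac{\sqrt q}d\Big(z\Delta-\frac1N\Big).
\]
The $ij$ entry of $L\av\cE L$ is its coefficient of $\wt J$ in the basis $1,J,\wt J,J\wt J$. By \eqref{e:L}, this coefficient is $-2t\big((1+t^2)\Delta+2t\Delta_{\rm e}\big)/(1-t^2)^2$. Now use $\mu z=-1-\mu^2$ and $d(q+\mu^2)-2q(1+\mu^2)=(q-1)(q-\mu^2)$ to get
\begin{equation}\label{e:lin}
\frac d{\sqrt q}\av{(L\cE L)_{ij}}=-2\mu\,\frac{q-1}{q-\mu^2}\,\Delta+O(1/N)=-2\mu\Delta+O(\theta\Lambda^2).
\end{equation}
The last step holds because the correction vanishes at the spectral edges:
\[
\frac{q-1}{q-\mu^2}-1=\frac{2\mu\sigma}{q-\mu^2}=O(\Lambda/d).
\]

\emph{The quadratic term.} We have
\[
\sqrt q\,(\cE V\cE)_{ij}=(\cE_{ii}-G_{il})(\cE_{jj}-G_{kj})+(G_{ij}-\cE_{ik})(G_{ij}-\cE_{jl}).
\]
The four products containing exactly one cross entry average to zero. Hence, by \eqref{e:b1},
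\begin{equation}\label{e:quad}
\frac d{\sqrt q}\av{(\cE V\cE)_{ij}}=\frac dq\Big(\Delta^2+\frac{q\Tr(HG)^2}{N^2d^2}+\frac{\Tr G^2}{N^2}+\Delta_{\rm e}^2\Big)
=\Delta^2+\frac{\Tr G^2}{N^2}+O(\Lambda^2/d).
\end{equation}

\emph{The derivative term.} We have $\sqrt q\,\Tr(V[G_a^2])=2\big((G_a^2)_{ij}+(G_a^2)_{kl}-(G_a^2)_{ik}-(G_a^2)_{jl}\big)$. After multiplication by $G_{ij}$, the last two terms average to zero. Hence, again by \eqref{e:b1},
\begin{equation}\label{e:der}
\begin{split}
\frac d{N\sqrt q}\av{G_{ij}\Tr(V[G_a^2])}&=\frac{2d}{qN^3}\Big(\Tr(GG_a^2)+\frac q{d^2}\Tr\big(G(HG_a)^2\big)\Big)\\
&=\frac2{N^3}\Tr(GG_a^2)+O(\Lambda^3/d).
\end{split}
\end{equation}

Insert \eqref{e:lin}--\eqref{e:der} into \eqref{e:three}, and use $|F|\le W$ and $|\partial_aF|\le W/(\theta\Lambda)$. Since $(z+2\mu)\Delta+\Delta^2=P$, this proves \eqref{e:loop}. \qed

\begin{remark}\label{r:sym}
The functions $\mu,m_d,\sigma$ are odd and $\mathbf D=-\mathbf D$. Hence \eqref{e:loop} also holds for $-H$, whose Green's function is $-G(-z)$. From now on we use only Propositions \ref{p:CGJ} and \ref{p:loop}, so it is enough to treat the right edge.
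\end{remark}

\section{Moment estimate}\label{s:mom}

In this section $\im z>0$. The results hold for the graph and, by Remark \ref{r:GOE}, for the GOE.

\begin{proposition}\label{p:mom}
There is an absolute constant $C$ such that, for every fixed integer $r\ge1$, all large $N$ and all $z\in\mathbf D$,
\begin{equation}\label{e:mom}
\|P\|_{2r}\le C\Big(\rho\sqrt{r|\sigma|\im\sigma}+r\rho^2\Big)+C_r\theta|\sigma|^2 .
\end{equation}
\end{proposition}

The next lemma, which is deterministic, converts bounds on $P$ into bounds on $m$. Put $s:=\Delta+\sigma$, so that $P=(s-\sigma)(s+\sigma)$.

\begin{lemma}\label{l:det}
We have
\begin{equation}\label{e:det}
\im m\le\frac32\im\sigma+\frac{|P|}{\max(|\sigma|,|s|,|P|^{1/2})},\qquad |\Delta|\le\frac{2|P|}{\im\sigma}.
\end{equation}
\end{lemma}

\begin{proof}
The larger of $|s\pm\sigma|$ is at least $\max(|\sigma|,|s|,|P|^{1/2})$. The smaller is at least $\im\Delta$, because $\im\Delta=\im(s-\sigma)\le\im(s+\sigma)$. This gives the first bound. The second follows from $\im(s+\sigma)=\im m-\im m_d+2\im\sigma\ge\frac12\im\sigma$.
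\end{proof}

\begin{proof}[Proof of Proposition \ref{p:mom}]
Apply \eqref{e:loop} with $z_0=z_1=z$, $z_2=\bar z$ and $F=P^{r-1}\bar P^r$. The Leibniz rule gives
\[
|\partial_1F|+|\partial_2F|\le4r|s||P|^{2r-2},\qquad W\le C_r(|P|+\theta\Lambda^2)^{2r-1}.
\]
Moreover $N^{-2}|\Tr G^2|\le\Phi$ and $N^{-3}|\Tr(GG_a^2)|\le\rho\Phi$. Put $p:=\|P\|_{2r}$ and $\ell:=\theta\|\Lambda^2\|_{2r}$. By H\"older's inequality,
\[
p^{2r}\le\|\Phi\|_{2r}\,p^{2r-1}+8r\rho\|\Phi s\|_r\,p^{2r-2}+C_r\ell(p+\ell)^{2r-1}.
\]
One of the three terms is at least $p^{2r}/3$, so
\[
p\le3\|\Phi\|_{2r}+(24r\rho\|\Phi s\|_r)^{1/2}+C_r\ell .
\]
Let $b:=\sqrt{|\sigma|\im\sigma}$. From \eqref{e:det} and $|s|\le|\sigma|+|P|^{1/2}$ we get
\[
\Phi\le C\rho(b+|P|^{1/2}),\qquad \Phi|s|\le C\rho(b^2+|P|),\qquad \Lambda^2\le C(|P|+|\sigma|^2+\rho^2).
\]
Therefore $p\le C\sqrt r\,\rho\,(b+\sqrt p)+C_r\theta(p+|\sigma|^2+\rho^2)$. As $\theta\to0$, this implies \eqref{e:mom}.
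\end{proof}

\section{Edge rigidity: proof of Theorem \ref{t:rig}}\label{s:rig}

Let $z=E+\ri\eta$ with $E\ge1$, $|z|\le K$ and $0<\eta\le\kappa:=|E-2|$. The formula for $\sigma$ gives $\kappa/2\le|\sigma|^2\lesssim\kappa$ and
\begin{equation}\label{e:sig}
\im\sigma\asymp\eta/\sqrt\kappa\quad\text{if }E>2,\qquad \im\sigma\asymp\sqrt\kappa\quad\text{if }E<2.
\end{equation}
We prove the upper bound in a form that also gives tightness on the scale $N^{-2/3}$.

\begin{proposition}\label{p:tail}
Fix $D>0$. For large $N$ and all $x\ge\max(1,2\theta^{-4}d^2N^{-2/3})$,
\[
\P(\lambda_2\ge2+xN^{-2/3})\le C_Dx^{-D}+N^{-D}.
\]
\end{proposition}

\begin{proof}
Put $\kappa:=xN^{-2/3}$. By Proposition \ref{p:CGJ} and a dyadic decomposition, it suffices to show for $\kappa\le K_0$ that $[2+\kappa,2+2\kappa]$ contains a nontrivial eigenvalue with probability $O(x^{-D})$. For $E$ in this interval, take $z=E+\ri\eta$ with
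\[
R:=x^{3\delta/4},\qquad \eta:=\frac R{N\sqrt\kappa},\qquad\text{so that}\quad\rho=\frac{\sqrt\kappa}R .
\]
Since $1\le x\lesssim N^{2/3}$, we have
\[
\theta\lesssim R^{-2},\qquad N\eta\gtrsim\theta^{-1/2},\qquad \eta/\kappa=Rx^{-3/2}\le R^{-2}.
\]
Together with the lower bound on $x$, this shows that $z\in\mathbf D$ for $K=2+3K_0$.

By \eqref{e:sig} we have $\im\sigma\lesssim\sqrt\kappa/R^2$, so \eqref{e:mom} gives $\|P\|_{2r}\lesssim\kappa/R^2$. Then \eqref{e:det} gives $\|\im m\|_{2r}\lesssim\rho/R$. A nontrivial eigenvalue within $\eta$ of $E$ forces $\im m\ge\rho/2$, which by Markov's inequality has probability $O(R^{-2r})$. Take a union bound over at most $2x^{3/2}$ values of $E$, and choose $r$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rig}]
Choose $\delta\le\mathfrak c/6$ satisfying \eqref{e:d}, fix $D>1/\mathfrak c$, and put
\[
\kappa:=\theta^{-5}(N^{-2/3}+d^2N^{-4/3})=o(1).
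\]
Proposition \ref{p:tail}, with a large enough exponent, shows that $\lambda_2\le2+\kappa$ with probability $1-O(N^{-D})$.

For the lower bound, fix $\varepsilon\in(0,1]$ and let $z_\varepsilon:=2-\kappa+\ri\varepsilon\kappa\in\mathbf D$. At this point $\rho\le\theta\sqrt\kappa$, so \eqref{e:mom}, \eqref{e:det} and \eqref{e:sig} give $\|\Delta\|_{2r}\lesssim\theta\sqrt\kappa$ for every fixed $r$. By \eqref{e:mu} and \eqref{e:sig}, $\im m_d(z_\varepsilon)\asymp\sqrt\kappa$. Hence, with probability $1-O(N^{-D})$,
\begin{equation}\label{e:inside}
c\sqrt\kappa\le\im m(z_\varepsilon)\le C\sqrt\kappa,
\end{equation}
where $c,C>0$ do not depend on $\varepsilon$. If $\lambda_2\le2-2\kappa$, then every nontrivial eigenvalue is at distance at least $\kappa$ from $2-\kappa$. Comparing term by term, we then have $\im m(z_\varepsilon)\le2\varepsilon\im m(z_1)$. For $\varepsilon<c/(2C)$ this contradicts \eqref{e:inside}.

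Thus $|\lambda_2-2|\le2\kappa$ with probability $1-O(N^{-D})$. The same holds for $|\lambda_N+2|$ by Remark \ref{r:sym}.
\end{proof}

\section{Edge universality: proof of Theorem \ref{t:TW}}\label{s:univ}

We now decrease $\delta$ so that $d\le\theta^{20}N^{1/3}$. Let $\mathcal H$ be the space of holomorphic functions $S$ on $\C\setminus\R$ with $S(\bar w)=\overline{S(w)}$, with the topology of locally uniform convergence. Define the random element
\[
S_N(w):=N^{1/3}\Delta(2+N^{-2/3}w)
\]
of $\mathcal H$, both for the graph and for the GOE. For a holomorphic function $g$ we write
\[
\cD g(w,v):=\partial_v\frac{g(w)-g(v)}{w-v},
\]
extended holomorphically to $w=v$.

\begin{definition}\label{d:sol}
A random element $S$ of $\mathcal H$ is an \emph{edge solution} if it has the following properties.
\begin{enumerate}
\item The supremum of $|S|$ over any compact set has finite moments. For some constant $C$,
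\begin{equation}\label{e:growth}
\|S(w)\|_r\le Cr/|w|\qquad\text{whenever }r\ge1,\ |w|\ge1,\ |\im w|\ge|w|/8.
\end{equation}
\item With $y(w):=S(w)+\sqrt w$, for all $n\ge0$ and $w,w_1,\dots,w_n\in\C\setminus\R$,
\begin{equation}\label{e:edge}
\E\bigg[\big(S(w)^2+2\sqrt w\,S(w)+y'(w)\big)\prod_{a=1}^nS(w_a)+2\sum_{a=1}^n\cD y(w,w_a)\prod_{b\ne a}S(w_b)\bigg]=0.
\end{equation}
\end{enumerate}
\end{definition}

\begin{proposition}\label{p:limit}
For the graph and for the GOE, the sequence $(S_N)$ is tight in $\mathcal H$, and every subsequential limit in law is an edge solution.
\end{proposition}

\begin{proposition}\label{p:unique}
Any two edge solutions have the same law.
\end{proposition}

We first deduce the theorem. Let $\nu_N$ be the counting measure of the points $N^{2/3}(\lambda-2)$, where $\lambda$ runs over the nontrivial eigenvalues (over all eigenvalues for the GOE). With $z=2+N^{-2/3}w$, put
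\begin{equation}\label{e:yN}
y_N(w):=N^{1/3}\big(m(z)-m_d(2)\big)=\int\frac{\nu_N(\mathrm dx)}{x-w}-N^{1/3}m_d(2).
\end{equation}
The formulas for $\sigma$ and $m_d$ show that, locally uniformly and deterministically,
\begin{equation}\label{e:sqrt}
N^{1/3}\sigma(z)\to\sqrt w,\qquad y_N(w)-S_N(w)\to\sqrt w .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:TW}]
By Propositions \ref{p:limit} and \ref{p:unique}, $y_N$ converges in law to the same limit for both ensembles. Each $y_N$ is a Nevanlinna function with representing measure $\nu_N$. Locally uniform convergence of Nevanlinna functions implies vague convergence of their measures. So $\nu_N$ also has the same limit in law for both ensembles.

Let $a_N$ be the largest point of $\nu_N$. Fix $s<x$ and $\varepsilon>0$, and choose a continuous $\varphi$ with $\mathbf 1_{[s,x]}\le\varphi\le\mathbf 1_{[s-\varepsilon,x+1]}$. Then
\[
\P(a_N<s-\varepsilon)\le\E\big(1-\nu_N(\varphi)\big)_+\le\P(a_N<s)+\P(a_N>x),
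\]
and the middle term has the same limit for both ensembles. For the GOE, $a_N$ converges in law to the Tracy--Widom$_1$ distribution \cite{TW}, which is continuous. For the graph, Proposition \ref{p:tail} gives $\limsup_N\P(a_N>x)\le C/x$ for $x\ge1$. Letting $x\to\infty$ and $\varepsilon\to0$ proves the claim for $\lambda_2$. Remark \ref{r:sym} gives it for $\lambda_N$.
\end{proof}

\subsection{Proof of Proposition \ref{p:limit}}

If $w$ ranges over a compact subset of $\C\setminus\R$, then $z=2+N^{-2/3}w\in\mathbf D$ for large $N$, and $N^{1/3}\rho=1/|\im w|$. By \eqref{e:mom}, \eqref{e:det} and \eqref{e:sqrt}, for fixed $r$ and locally uniformly in $w$,
\[
\|S_N(w)\|_{2r}\le\frac C{|\im\sqrt w|}\Big(\frac{\sqrt{r|w|}}{|\im w|}+\frac r{|\im w|^2}\Big)+o(1).
\]
By Cauchy's formula, the supremum of $|S_N|$ over a compact set has bounded moments of every order. Montel's theorem gives tightness, and every limit satisfies the first condition of Definition \ref{d:sol}.

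Next take $F=\Delta_1\cdots\Delta_n$ in \eqref{e:loop}, with $z_a=2+N^{-2/3}w_a$. Then $W\lesssim\Lambda^n$, so the error term is $O(\theta N^{-(n+2)/3})$. By \eqref{e:yN},
\[
N^{-4/3}\Tr G^2=y_N'(w),\qquad N^{-2}\Tr(GG_a^2)=\cD y_N(w,w_a).
\]
Multiply \eqref{e:loop} by $N^{(n+2)/3}$ and pass to the limit, using \eqref{e:sqrt} and uniform integrability. This gives \eqref{e:edge}. \qed

\subsection{Proof of Proposition \ref{p:unique}}

Let $S$ and $S^*$ be edge solutions. Let $U$ be the union of the open discs of radius $1/3$ centred at $\ri$ and $-\ri$. For large $\zeta$ with $|\arg\zeta|\le\pi/3$, and for $u,u_1,\dots,u_k\in U$, put
\[
h:=\zeta^{-3/2},\qquad T(u):=\zeta^{-1/2}S(\zeta u),\qquad
f_k(u_1,\dots,u_k):=\E\prod_{a=1}^kT(u_a)-\E\prod_{a=1}^kT^*(u_a).
\]
Here $T^*$ is built from $S^*$ in the same way, and $f_0=f_{-1}=0$.

\begin{claim}\label{c:small}
There is $c>0$ with the following property. For each $k$, if $|\zeta|$ is large enough and every $u_a$ is within $1/10$ of $\ri$ or $-\ri$, then $|f_k(u_1,\dots,u_k)|\le2e^{-c|\zeta|^{3/2}}$.
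\end{claim}

\begin{proof}
For $u\in U$ we have $|\im(\zeta u)|\ge|\zeta|/6\ge|\zeta u|/8$ and $\sqrt{\zeta u}=\sqrt\zeta\sqrt u$. Rescale \eqref{e:edge}, and subtract the same equation for $S^*$. With $\mathbf u=(u_1,\dots,u_{k-1})$, the result is
\begin{equation}\label{e:rec}
\begin{split}
-2\sqrt u\,f_k(u,\mathbf u)={}&f_{k+1}(u,u,\mathbf u)+h\,\partial_uf_k(u,\mathbf u)+\frac h{2\sqrt u}f_{k-1}(\mathbf u)\\
&+2h^2\sum_{a=1}^{k-1}\Big((\cD_af_{k-1})(u,\mathbf u)+(\cD\sqrt{\cdot}\,)(u,u_a)\,f_{k-2}(\mathbf u^{(a)})\Big).
\end{split}
\end{equation}
Here $\cD_a$ applies $\cD$ in the $a$-th variable and evaluates it at $(u,u_a)$, while $\mathbf u^{(a)}$ omits $u_a$.

\emph{Step 1: a norm.} A holomorphic function $f$ on $U^k$ has Taylor coefficients $(c_p)_{p\in\mathbb N^k}$ at each of the $2^k$ centres $(\pm\ri,\dots,\pm\ri)$. Let
\[
|f|_\tau:=\sum|c_p|\,\tau^{|p|},
\]
where the sum runs over all centres and all $p$. This norm is submultiplicative, and it does not increase when two variables are set equal. It also bounds $|f|$ on the polydiscs of radius $\tau$.

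Let $e$ equal $(u-u_0)^j$ on the disc centred at $u_0\in\{\pm\ri\}$, and zero on the other disc. We claim that
\begin{equation}\label{e:De}
|\cD e|_{1/10}\le C(j+1)^2\,10^{-j}.
\end{equation}
If $u$ and $v$ both lie in the disc of $u_0$, then $\cD e(u,v)$ is a homogeneous polynomial of degree $j-2$ in $u-u_0$ and $v-u_0$. Its coefficients are nonnegative and sum to $\binom j2$. If both lie in the other disc, it vanishes. If they lie in different discs, it equals $(e(u)-e(v))/(u-v)^2-e'(v)/(u-v)$, and $1/(u-v)$ has bounded norm there. This proves \eqref{e:De}.

Since $\sum_a(p_a+1)^2\le(k+|p|)^2$, it follows that, for $f$ on $U^k$,
\begin{equation}\label{e:ops}
|\partial_1f|_{1/10}\le C\sum|p|\,|c_p|\,10^{-|p|},\qquad
\sum_{a=1}^k|\cD_af|_{1/10}\le C\sum(k+|p|)^2\,|c_p|\,10^{-|p|},
\end{equation}
with $C$ independent of $k$. Splitting the sum at $|p|=n$, we also have, for $n\ge3$ and $j=1,2$,
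\begin{equation}\label{e:split}
\sum(n+|p|)^j\,|c_p|\,10^{-|p|}\le(2n)^j\big(|f|_{1/10}+2^{-n}|f|_{1/5}\big).
\end{equation}

\emph{Step 2: contraction.} Let $\varepsilon\in(0,1)$ be a small constant, and put
\[
n:=\lfloor\varepsilon/|h|\rfloor,\qquad x_k:=|f_k|_{1/10},\qquad \bar x_k:=x_k+2^{-n}|f_k|_{1/5}.
\]
We take $|\zeta|$ so large that $n\ge3$. Divide \eqref{e:rec} by $2\sqrt u$, and use \eqref{e:ops}, \eqref{e:split} and $n|h|\le\varepsilon$. For an absolute constant $C_1\ge1$, this gives
\begin{equation}\label{e:contr}
x_k\le C_1\big(x_{k+1}+\varepsilon(\bar x_k+\bar x_{k-1}+\bar x_{k-2})\big),\qquad1\le k\le n.
\end{equation}

By \eqref{e:growth}, $\|T(u)\|_k\le Ck|h|$ on $U$. Cauchy's formula on the circles of radius $1/4$, together with Minkowski's inequality, gives $\E|T|_{1/5}^k\le(C_2k|h|)^k$. The same holds for $T^*$. Hence
\[
|f_k|_{1/5}\le2(2C_2\varepsilon)^k,\qquad 1\le k\le n+1.
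\]
Put $\gamma:=1/(4C_1)$, and fix $\varepsilon$ so small that $2C_2\varepsilon\le\gamma/2$ and $3C_1\varepsilon\gamma^{-2}\le1/4$. Let $x:=\max_{1\le k\le n}\gamma^{-k}x_k$. Then
\[
\bar x_k\le\gamma^k(x+2^{-n})\quad\text{for }k\le n,\qquad x_{n+1}\le\gamma^{n+1}2^{-n}.
\]
So \eqref{e:contr} yields $x\le\frac12(x+2^{-n})$, that is, $x\le2^{-n}$. Since $n\ge\varepsilon|\zeta|^{3/2}-1$, the claim follows.
\end{proof}

We now finish the proof of Proposition \ref{p:unique}. Fix $k$ and points $u_1,\dots,u_k$ as in Claim \ref{c:small}. Regard $f_k(u_1,\dots,u_k)$ as a function $g$ of $\xi:=\zeta^{3/2}$. The sector $|\arg\zeta|\le\pi/3$ corresponds to the half-plane $\re\xi\ge0$. So for large $R$, the function $g$ is holomorphic near $\{\re\xi\ge R\}$, and $|g(\xi)|\le2e^{-c|\xi|}$ on this set. As $\log|g|$ is subharmonic and bounded above, for every real $v$,
\[
\log|g(R+1+\ri v)|\le\frac1\pi\int_\R\frac{\log|g(R+\ri v')|}{1+(v-v')^2}\,\mathrm dv'=-\infty .
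\]
Hence $g\equiv0$. Taking $\zeta$ large and real, we find that
\[
\E\prod_{a=1}^kS(w_a)=\E\prod_{a=1}^kS^*(w_a)
\]
on an open subset of each component of $(\C\setminus\R)^k$, and therefore everywhere.

Since $\overline{S(w)}=S(\bar w)$, all mixed moments of $S$ and $S^*$ agree. By \eqref{e:growth}, their values near $2\ri$ have exponential tails, so the moments determine the joint law of these values. The values at a countable dense set of points near $2\ri$ determine an element of $\mathcal H$. Thus $S$ and $S^*$ have the same law. \qed

\end{document}
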